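\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\nn}{\mathfrak n}

\begin{document}

\title[Newton polygons for arbitrary twists]{Generic Newton polygons for exponential sums with an arbitrary multiplicative twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$L$-functions of exponential sums, Newton polygon, Cartier operator, Hasse polynomials}
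\subjclass[2020]{11T23, 11L03, 14G15}

\begin{abstract}
We study the $L$-functions of the sums $\sum\chi(g(x))\Psi(P(x))$, where $g$ is any fixed polynomial, with $N$ distinct roots, and $P$ is a generic polynomial of degree $e$ prime to the characteristic $p$. We do not assume that $p$ is large, nor that $g$ is generic or ordinary. We compute from the Cartier matrices of $g$ all the slopes of the generic Newton polygon, except at most $3N-4$ middle ones when $N\geq2$. We obtain the whole polygon when $N=1$, and when $p$ is odd, $p\not\equiv\pm1~[e]$ and $e\geq100N$. A supersingular elliptic curve shows that the formula can fail at the middle vertex when $p\equiv1~[e]$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\F_q$, $q=p^m$, be a finite field, $d\geq2$ a divisor of $q-1$, and $\chi(x):=\widehat x^{(q-1)/d}$, where $\widehat x$ is the Teichm\"uller lift of $x$. Let $\Psi$ be a non trivial additive character of $\F_p$. We fix
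$$g=\prod_{\nu=1}^N(x-b_\nu)^{\kappa_\nu},\qquad b_\nu\in\F_q\text{ distinct},\quad 1\leq\kappa_\nu\leq d-1,$$
and an integer $e\geq\max(2,2N-2)$ prime to $p$. A polynomial $P=a_ex^e+\dots+a_1x$ with $a_e\neq0$ gives the sums and the $L$-function
$$S_l(P,g):=\sum_{x\in\F_{q^l}}\chi\big(\mathrm N_{\F_{q^l}/\F_q}g(x)\big)\Psi\big(\mathrm{Tr}_{\F_{q^l}/\F_p}P(x)\big),\qquad L(P,g;T):=\exp\sum_{l\geq1}S_l(P,g)\frac{T^l}{l}.$$
By Weil's theorem, $L(P,g;T)$ is a polynomial of degree $R:=e+N-1$, whose reciprocal roots have complex absolute value $q^{1/2}$. We view its $q$-adic Newton polygon $NP(P,g)$ as a function on $[0,R]$. It is invariant under extension of $\F_q$, so we allow $P$ to have coefficients in $\overline\F_q$. By Grothendieck's specialization theorem \cite[\S2.3]{ka}, it has a lowest value $GNP(g,e)$, attained on a dense open set of polynomials $P$. Our aim is to compute this polygon.

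For $g=x^\kappa$ and $p\geq2de$, Blache and F\'erard \cite[Theorems 3.1, 4.1]{bf} found the generic polygon and its Hasse polynomial, and deduced those of the polynomials $P(x^d)$. Laurent polynomials are considered in \cite{bfz}. Liu and Niu \cite{ln} treat $g=x^\kappa$ for $p>4e$, and allow additive characters of any $p$-power order. For general $g$, a Hodge lower bound is a special case of a theorem of Kramer-Miller \cite{km}. The results of \cite{bp} and \cite{kmu}, which compute Newton polygons on curves from local data, assume that the base is ordinary. Recently Blache \cite{bl} settled, for every $p$, the case where $P=0$ and $g$ is generic.

Here both $g$ and $p$ are arbitrary, and the answer depends on the position of the roots of $g$. For $s\in\Z/m\Z$, define $1\leq\kappa_{\nu,s}\leq d-1$ by $p^s\kappa_{\nu,s}\equiv\kappa_\nu~[d]$, and set
$$K_{\nu,s}:=\frac{p\kappa_{\nu,s+1}-\kappa_{\nu,s}}d\in\{0,\dots,p-1\},\qquad K_s:=\sum_\nu K_{\nu,s},\qquad G_s:=\prod_\nu\big(x-\widehat b_\nu^{\,p^s}\big)^{K_{\nu,s}}.$$
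Write $\{f\}_n$ for the coefficient of $x^n$ in $f$. Modulo $p$, the $\{G_s\}_{pi-j}$ are the entries of the Cartier operator acting between eigenspaces of differentials on $y^d=g(x)$. Let $\pi$ be a uniformizer of $\Z_p[\zeta_p]$, let the $Z_{s,i,j}$ be indeterminates, and put
$$c_s(i,j):=\min\Big(p,\max\Big(1,\Big\lceil\frac{pi-j-K_s}e\Big\rceil\Big)\Big),\qquad \mathbf M_s:=\Big(\{G_s\}_{pi-j}+\pi^{c_s(i,j)}Z_{s,i,j}\Big)_{1\leq i,j\leq R}.$$
The \emph{Cartier polygon} $W$ is the $q$-adic Newton polygon of $\det(1-T\mathbf M_{m-1}\cdots\mathbf M_0)$, for the Gauss valuation in the $Z_{s,i,j}$. It only depends on $e$ and on the $G_s$ modulo $p$.

Call an integer $n\geq1$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(a)] $N=1$ and $n\leq\lceil R/2\rceil$;
\item[(b)] $N\geq2$ and $n\leq e/2-N+2$;
\item[(c)] $p$ is odd, $p\not\equiv\pm1~[e]$, $e\geq100N$ and $n\leq\lceil R/2\rceil$.
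\end{itemize}
Our main result, Theorem \ref{main}, states that \emph{$NP(P,g)\geq W$ for every $P$, and $GNP(g,e)(n)=W(n)$ for every admissible $n$.}

This gives the last slopes as well as the first ones. Indeed, set $g^*:=\prod(x-b_\nu)^{d-\kappa_\nu}$. Then $L(-P,g^*;T)$ is the complex conjugate of $L(P,g;T)$, so $\lambda\mapsto1-\lambda$ exchanges the slopes of $GNP(g,e)$ and $GNP(g^*,e)$. We thus get the whole generic polygon in cases (a) and (c), and all but at most $3N-4$ slopes in case (b). In particular, the generic polygons considered in \cite{bf} are determined for every $p\nmid de$.

For $p\geq2de$ we give closed formulas and Hasse polynomials. They show how a non ordinary $g$ moves the polygon. For instance, if $p\equiv1~[d]$ and $e\geq4N$, a nilpotent Jordan block of size $k$ of the Cartier operator gives $k$ slopes equal to $1/(k(p-1))$.

One might expect $GNP(g,e)=W$ on the whole first half of the polygon, with no further hypothesis. This is false (Proposition \ref{counter}). Outside cases (a) and (c) we do not determine the middle slopes, and we have not tried to optimize the constant $100$.

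As in \cite{bf}, we use the $p$-adic cohomology of Dwork and Robba. The Frobenius matrices turn out to be specializations of the $\mathbf M_s$, which leads to the lower bound. In \cite{bf} and \cite{ln}, sharpness comes from the non vanishing of an explicit Hasse polynomial. Here we differentiate instead. The coefficients of $P$ enter the $s$-th Frobenius matrix through their $p^s$-th powers, and the Gauss--Manin connection allows us to replace these matrices by the $\mathbf M_s$ one after the other. This step is inspired by the tangent space proof of Kleiman's transversality theorem. The treatment of the $\mathbf M_s$ borrows ideas from the perturbation theory of eigenvalues \cite{li,abg} and from the theory of mixed matrices \cite{mu}.

Section 1 sets up the cohomology. In Section 2 we estimate the Frobenius matrices and their minors. The main theorem is proved in Section 3. Section 4 contains the explicit formulas, the case of the polynomials $P(x^d)$, and the counterexample.

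\section{$p$-adic theory}

Let $E$ be the Artin--Hasse exponential. We choose for $\pi$ the root of $\sum_l\pi^{p^l}/p^l$ with $E(\pi)=\Psi(1)$, and normalize the valuation by $v(\pi)=1$. The numbers $\gamma_l:=\sum_{k\leq l}\pi^{p^k}/p^k$ satisfy $\gamma_0=\pi$ and $v(p^l\gamma_l)\geq p^{l+1}-p+1$.

Let $\KK\supset\Z_q[\pi]$ be a complete discretely valued field with uniformizer $\pi$ and valuation ring $\OO$. Whenever we adjoin indeterminates, we use the Gauss valuation and complete. All derivations are assumed to preserve the valuation ring and to vanish on $\Z_q[\pi]$.

In Sections 1 and 2 we fix $s$, and $a=(a_1,\dots,a_e)\in\OO^e$ with $a_e$ a unit. We write $G,K,c,b_\nu,\alpha_\nu$ for $G_s,K_s,c_s,\widehat b_\nu^{\,p^s},\kappa_{\nu,s}/d$. A prime marks the objects attached to $(s+1,a^p)$. Note that
\begin{equation}\label{basic}
0\leq K\leq N(p-1),\qquad p(N-1)\leq(p-1)e,\qquad R<2e.
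\end{equation}

\subsection{The cohomology spaces}
Set $\omega_j:=x^{j-1}dx$. The \emph{weight} of a Laurent series $\sum u_jx^j$, or of a form $\sum u_j\omega_j$, is $\sup_j(j-e\,v(u_j))$. Let $\cE$ be the ring of power series converging for $|x|\leq|\pi|^{-1/e}$. Let $\cP$ be the space of sums $\sum_\nu f_\nu$, where $f_\nu$ is a power series in $1/(x-b_\nu)$ without constant term, converging for $|x-b_\nu|>1-\varepsilon$ for some $\varepsilon>0$. Put $\cA:=\cE\oplus\cP$.

We expand functions and forms as Laurent series for $|x|>1$, and a subscript $+$ denotes the part with non negative powers of $x$. They are called \emph{integral} if their Gauss norm on $|x|=1$ is at most $1$. Define
$$\Theta:=\sum_{l\geq0}\gamma_l\sum_{r=1}^ea_r^{p^l}x^{rp^l},\qquad Df:=df+f\,d\Theta-f\sum_\nu\frac{\alpha_\nu\,dx}{x-b_\nu},\qquad H:=\cA\,dx/D\cA.$$
The operator $D$ preserves integrality and does not increase weights. We need three families of $\OO$-submodules of $H$:
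\begin{itemize}
\item $V_t$ is spanned by the classes of $\omega_1,\dots,\omega_t$;
\item $\Omega_t$ is the set of classes of integral forms in $\cE\,dx$ of weight $\leq t$;
\item $\Lambda_t$ is the set of classes of forms $\sum_{j=1}^Ru_j\omega_j$ of weight $\leq t$.
\end{itemize}

\begin{lemma}\label{basis}
The operator $D$ is injective, and $\omega_1,\dots,\omega_R$ is a basis of $H$. A form in $\cE\,dx$ of weight $\leq t$ has its class in $\Lambda_t$. Moreover
$$\Omega_t=\Lambda_t\cap V_R\quad(t\leq R),\qquad\Omega_t=\OO\omega_t+\Omega_{t-1}\quad(t\geq N).$$
\end{lemma}

\begin{proof}
On the open residue disc of $b_\nu$, an invertible analytic function conjugates $D$ to $d-\alpha_\nu dx/(x-b_\nu)$. Since $\alpha_\nu\in\Q\setminus\Z$, $D$ induces a bijection $\cA/g_0\cE\to\cA\,dx/\cE\,dx$, where $g_0:=\prod(x-b_\nu)$. So we may work with $D:g_0\cE\to\cE\,dx$. For $j\geq N$ we have an equality of integral forms
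$$D(x^{j-N}g_0)=\pi ea_e\,\omega_{j+e}+\Big(j-\sum\alpha_\nu\Big)\omega_j+(\text{terms of weight}<j).$$
Hence, if $f\in g_0\cE$ has weight $t$, then $Df$ has a term of weight $t$ and of index $>R$. This gives the injectivity of $D$ and the independence of $\omega_1,\dots,\omega_R$.

The same relation replaces a term $u\omega_{j+e}$, $j\geq N$, by a multiple of $\omega_j$ of no larger weight, plus terms of smaller weight. Iterating, we reduce any form of weight $\leq t$ to $\Lambda_t$. If $j+e>t$ then $\pi$ divides $u$, and this step preserves integrality. The last two formulas follow.
\end{proof}

From now on we identify $H$ with $\KK^R$ through this basis, and the weight of a class is computed in it.

\subsection{Frobenius and the connection}
Let $\psi$ be the trace along $x\mapsto x^p$. Thus $\psi\omega_j=\omega_{j/p}$ if $p\mid j$, and $\psi\omega_j=0$ otherwise. Put
$$F:=\prod_{r=1}^eE(\pi a_rx^r),\qquad\Upsilon:=\prod_\nu\Big(\frac{x^p-b_\nu^p}{(x-b_\nu)^p}\Big)^{\alpha'_\nu},\qquad\Phi:=GF\Upsilon.$$
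We have $\Upsilon\equiv1~[p]$ and $\Phi\equiv G~[\pi]$, and $\Phi$ has weight $K$. Formally $D=\phi^{-1}\circ d\circ\phi$ and $\Phi=\phi(x)/\phi'(x^p)$, with $\phi:=\exp(\Theta)\prod(x-b_\nu)^{-\alpha_\nu}$. So $U\omega:=\psi(\Phi\omega)$ induces a map $H\to H'$, whose matrix we denote by $U=U_s(a)$.

Suppose that $a$ is the Teichm\"uller lift of the coefficients of $P\in\F_{q^l}[x]$. The product of the $\Phi_s(x^{p^s})$, $0\leq s<ml$, takes at Teichm\"uller points the values of the summands of our character sums. The trace formula of Monsky and Reich (\cite{mo}, see also \cite{ro}) writes the $L$-function as the Fredholm determinant of the composite of the $\psi\circ\Phi_s$ on overconvergent forms, divided by the one on overconvergent functions. These determinants can be computed on $\cA$, since $\psi$ enlarges the outer radius of convergence. Therefore, over $\F_{q^l}$,
\begin{equation}\label{trace}
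L(P,g;T)=\det\big(1-T\,U_{ml-1}(a^{p^{ml-1}})\cdots U_1(a^p)U_0(a)\big).
\end{equation}

The next lemma bounds the contribution of the poles.

\begin{lemma}\label{poles}
If $\omega\in\cE\,dx$ is integral, then $U\omega\equiv\psi(\Phi\omega)_+$ modulo $p\Lambda_{N-1}$ in $H'$.
\end{lemma}

\begin{proof}
Fix $\nu$, and consider the lift of Frobenius $\varphi:=b_\nu^p+(x-b_\nu)^p=x^p+\delta$, where $\delta\in p\OO[x]$. Identify forms with functions by means of $dx$. By the conjugation used in Lemma \ref{basis}, $D'^k/k!$ has norm $\leq\rho^{-k}$ on the circle $|x-b_\nu^p|=\rho<1$. Hence
$$f_\nu:=\sum_{k\geq1}\frac{(-D')^{k-1}}{k!}U(\delta^k\omega)$$
converges near the boundary of the residue disc of $b_\nu^p$, and its Laurent coefficients there are divisible by $p$.

For the residue pairing, a trace is the transpose of a pull back. Transposing Taylor's formula for $\varphi=x^p+\delta$, we find that
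$$U\omega-D'f_\nu=\sum_{k\geq0}\frac{(-D')^k}{k!}U(\delta^k\omega)$$
is the trace along $\varphi$ of $\omega\,\phi(x)/\phi'(\varphi)$. Now $\phi(x)/\phi'(\varphi)$ is $(x-b_\nu)^{K_{\nu,s}}$ times an analytic function on the residue disc of $b_\nu$. So $U\omega-D'f_\nu$ is analytic on the residue disc of $b_\nu^p$.

Let $f$ be the sum of the principal parts of the $f_\nu$ and of a polynomial of degree $<N$, chosen so that $f-f_\nu$ vanishes at $b_\nu^p$ for every $\nu$. Then $U\omega-D'f$ lies in $\cE\,dx$, so it equals $(U\omega)_+-(D'f)_+$. Since $f/p$ has weight $\leq N-1$, Lemma \ref{basis} gives the result.
\end{proof}

For $1\leq r\leq e$, the bound on $\gamma_l$ gives
\begin{equation}\label{eps}
\partial\Theta/\partial a_r=\pi(x^r+\epsilon_r),\qquad\epsilon_r\in\cE\text{ integral, of weight}\leq r-e.
\end{equation}
Let $\Gamma_r$ be the matrix sending $\omega_j$, $j\leq R$, to the class of $\pi(x^r+\epsilon_r)\omega_j$. By Lemma \ref{basis} it preserves $V_R$ and every $\Lambda_t$. If $\partial$ is a derivation of $\KK$, then $\partial+\partial(\Theta)$ commutes with $D$, and $U$ intertwines it with $\partial+\partial(\Theta')$. In matrix terms,
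\begin{equation}\label{GM}
\partial U=\sum_r\partial(a_r)\,U\Gamma_r-\sum_r\partial(a_r^p)\,\Gamma'_rU.
\end{equation}

\section{$p$-adic approximation of the Frobenius matrices}

\subsection{The coefficients}
Let $\cF_s$ be the set of matrices obtained from $\mathbf M_s$ by giving integral values to the $Z_{s,i,j}$, in any valued extension. For $1\leq j\leq R$ put
$$\cM_j:=\bigoplus_{i=1}^R\pi^{c(i,j)}\OO\omega_i\subset H',\qquad\tilde c(i,j):=\max\Big(1,\Big\lceil\frac{pi-j-K}e\Big\rceil\Big).$$

\begin{lemma}\label{onto}
For $t\geq N-1$, the map $\omega\mapsto\psi(G\omega)$ sends the $\OO$-span of the forms $\omega_1,\dots,\omega_t$ onto the span of the forms $\omega_i$ with $1\leq i\leq(t+K)/p$.
\end{lemma}

\begin{proof}
It is enough to prove surjectivity modulo $\pi$. Since $K_{\nu,s}<p$, the Chinese remainder theorem gives a polynomial $f$ of degree $<K+N$ such that $G$ divides $\omega_{pi}+df$. The quotient is in the span of $\omega_1,\dots,\omega_t$, and $\psi(\omega_{pi}+df)=\omega_i$ in characteristic $p$.
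\end{proof}

\begin{proposition}\label{entries}
i) We have $U\in\cF_s$, and $U_{ij}\equiv\{GF\}_{pi-j}~[p]$.

ii) For $1\leq\tau\leq e$ we have $U(\pi\Omega_{\tau+e})\subset\cM_\tau$, and $U(\pi\Omega_{\tau+e})+\pi\cM_\tau$ contains $\pi^{\tilde c(i,\tau)}\omega_i$ for all $i\geq1$.
\end{proposition}

\begin{proof}
We first show that $\pi^{\tilde c(i,j)}\omega_i\in\cM_j\cap pV_R$ for $i>R$. By Lemma \ref{basis}, the coordinate of index $i'$ of $\omega_i$ has valuation $\geq-k$, where $k:=\min(\lfloor(i-i')/e\rfloor,\lceil(i-R)/e\rceil)$. We have $i-ke\geq\max(i',N)$, and $pN-j-K>-e$ by \eqref{basic}. So
$$\tilde c(i,j)-k\geq(p-1)k+\max\Big(0,\Big\lceil\frac{pi'-j-K}e\Big\rceil\Big),$$
which is enough if $k\geq1$. If $k=0$, we use $\tilde c(i,j)\geq\max(p,\tilde c(i',j))$.

Next, $p\Lambda_{N-1}=pV_{N-1}+p\pi V_R$ is contained in every $\cM_j$, because $c(i,j)\leq p-1$ for $i<N$ by \eqref{basic}. The coefficient of $\omega_i$ in $\psi((\Phi-G)\omega_j)$ has valuation $\geq\tilde c(i,j)$. So i) follows from Lemma \ref{poles}.

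The same estimates give the inclusion in ii), and the error coming from Lemma \ref{poles} now lies in $\pi\cM_\tau$. For $k\geq1$, let $X_k\subset\cM_\tau$ be spanned by the classes $\pi^{k'}\omega_i$ with $k'\geq k$ and $pi\leq\tau+k'e+K$. If $\omega$ is an integral combination of the $\pi^k\omega_j$, $j\leq\tau+ke$, then $\psi((\Phi-G)\omega)_+\in X_{k+1}$. By Lemma \ref{onto},
$$X_k\subset U(\pi\Omega_{\tau+e})+\pi\cM_\tau+X_{k+1}.$$
The weights in $X_k$ tend to $-\infty$, so $X_k\subset\pi\cM_\tau$ for large $k$. This proves ii).
\end{proof}

The reductions above only divide by $a_e$ and by constants. Hence the entries of $U_s(a)$ lie in the $\pi$-adic completion of $\Z_q[\pi][a_1,\dots,a_e,a_e^{-1}]$. By \eqref{trace}, $\det U_s$ is not identically zero.

\subsection{Horizontal matrices}

\begin{definition}
An $n\times R$ matrix $A$ of rank $n$, seen as a map $H\to\KK^n$, is \emph{horizontal} over $\KK$ if there are derivations $\partial_1,\dots,\partial_e$ of $\KK$ with $\partial_rA=A\Gamma_r$.
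\end{definition}

If $w=yA$ is in the row space of such a matrix, then so is $w\Gamma_r-\partial_rw=-(\partial_ry)A$. We say that $w$ \emph{vanishes} on a set $X$ when $w(X)\subset\pi\OO$.

\begin{lemma}\label{many}
Let $A$ be horizontal, $1\leq J\leq t_1$ and $N-1\leq t_1\leq R$. Let $w$ be an element of the row space which is integral on $\Omega_{t_1}$, and vanishes on $V_J$ but not on $\pi V_R$. Let $i$ be the least index such that $w(\pi\omega_i)$ is a unit, and $t:=\max(1,i-e)$. Then the row space contains forms $w_j$, $t\leq j\leq J$, which are integral on $\Omega_{t_1}$ and whose restrictions to $V_J$ are independent modulo $\pi$. Moreover $n\geq J-t+2$.
\end{lemma}

\begin{proof}
We have $\Omega_{t_1}=V_{t_1}+\pi V_R$, so $i>J$. For $t\leq j\leq J$, the integer $r:=i-j$ lies in $[1,e]$. The form $w_j:=w\Gamma_r-\partial_rw$ is integral on $\Omega_{t_1}$. By \eqref{eps}, $w_j(\omega_{j'})\equiv w(\pi\omega_{j'+r})~[\pi]$ for $j'\leq j$. This is zero for $j'<j$ and a unit for $j'=j$, which gives the independence. Finally $w$ vanishes on $V_J$ and not on $\Omega_{t_1}$, so it is independent of the $w_j$.
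\end{proof}

\begin{corollary}\label{low}
If $A$ is horizontal, $\max(1,N-1)\leq J\leq e$ and $n\leq J-\max(0,N-2)$, then $A(\pi V_R)\subset A(V_J)$.
\end{corollary}

\begin{proof}
Otherwise $A(V_J)\neq A(\Omega_J)$. By Nakayama's lemma some $w$ in the row space vanishes on $V_J$ and satisfies $w(\Omega_J)=\OO$. Lemma \ref{many} applies with $t\leq\max(1,N-1)$, and contradicts the bound on $n$.
\end{proof}

For the rest of this section we make the following assumption.
\begin{itemize}
\item[(H)] The integer $n$ is admissible, $A':H'\to\KK^n$ is defined and horizontal over a complete subfield of $\KK$ containing $\Z_q[\pi]$ and $a^p$, and $A:=A'U$ is horizontal over $\KK$.
\end{itemize}
Corollary \ref{low} applies to $A'$ with $J=\lfloor((p-1)e+1)/p\rfloor$. Indeed this integer is at least $\lceil e/2\rceil$, and at least $(2e-1)/3$ for odd $p$. So $A'(\pi^pV_R)\subset A'(\pi^{p-1}V_J)$, while $\tilde c(i,\tau)\leq p-1$ for $i\leq J$. From Proposition \ref{entries} ii) and Nakayama's lemma we get
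\begin{equation}\label{equal}
A(\pi\Omega_{\tau+e})=A'(\cM_\tau)\qquad(1\leq\tau\leq e).
\end{equation}

Put $j_0:=N+\lfloor(e-1)/p\rfloor$; by \eqref{basic}, $j_0\leq e$. Let $\nn$ be the set of upper triangular $R\times R$ matrices over $\OO$ whose first $j_0$ columns are divisible by $\pi$. It is closed under products, it preserves each $\Lambda_t$, and for every $s$
\begin{equation}\label{absorb}
(1+\nn)\cF_s\subset\cF_s.
\end{equation}
Indeed $c_s(i,j)$ is non decreasing in $i$, and $\{G_s\}_{pi-j}\neq0$ forces $i\leq j_0$ and $c_s(i,j)=1$.

The following transversality statement is the heart of the proof.

\begin{proposition}\label{key}
Assume {\rm(H)}, and let $u=\sum u_j\omega_j\in H$ have weight exactly $\tau\in[1,e]$. Then $A'(\cM_\tau)\subset A\big(\nn u+\sum_r\OO\,\Gamma_ru\big)$.
\end{proposition}

\begin{proof}
Suppose not. By \eqref{equal} there is a form $w$ in the row space of $A$ with $w(\Omega_{\tau+e})=\OO$, which vanishes on the $\pi^{-1}\Gamma_ru$ and on $\pi^{-1}\nn u\cap\Omega_{\tau+e}$.

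\emph{Step 1.} Let $j_1\leq\tau+e$ be the largest index with $v(u_{j_1})\leq1$. If $j_1>j_0$, then $\nn u\supset\pi V_{j_1}$, so $w$ vanishes on $V_{j_1}$. This applies in particular when $j_1=\tau+e$. If $j_1<\tau+e$, then $u_\tau$ is a unit, $u-u_\tau\omega_\tau$ is integral of weight $<\tau$, and $\nn u\supset\pi V_\tau$.

In all cases $w$ vanishes on $V_\tau$, hence on $\Omega_\tau\subset V_\tau+\pi\Omega_{\tau+e}$. By \eqref{eps} it then vanishes on the classes of the forms $x^ru$, $1\leq r\leq e$.

Let $t$ be the least integer such that $w$ does not vanish on $\Omega_t$, so that $\tau<t\leq\tau+e$. Then $w$ vanishes on $\omega_t$. This is clear if $j_1=\tau+e$, and otherwise it follows from $x^{t-\tau}u\in u_\tau\omega_t+\Omega_{t-1}$. By Lemma \ref{basis} we must have $t<N$, and $i=t+e$ is the least index such that $w(\pi\omega_i)$ is a unit. Since $1\leq\tau<t<N$, this ends the proof when $N\leq2$.

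\emph{Step 2.} We claim that $w$ vanishes on $V_J$ whenever
$$J\leq\min\big(e+t-j_0,\lceil(e+t)/2\rceil\big).$$
We may assume $j_1<\tau+e$. Let $j_2:=\max(j_0,j_1)$ and $1\leq r<e+t-j_2$; note that $r\leq e$. For $j>\tau$, the form $u_j\omega_{j+r}$ is integral of weight $\leq j_2+r-e<t$. So $w$ vanishes on $\sum_{j\leq\tau}u_j\omega_{j+r}$ and, by induction on $r$, on $\omega_{\tau+r}$. Thus $w$ vanishes on $V_{e+t-j_2}$. If $j_1>j_0$ it also vanishes on $V_{j_1}$, and the claim follows.

The largest such $J$ satisfies $J-t\geq(e+1)/2-N$. Lemma \ref{many}, with $t_1=\tau+e$, gives $n>e/2-N+2$. This settles case (b).

\emph{Step 3.} We are now in case (c), and Step 2 allows $J:=\lceil e/2\rceil$. Write $c_i:=c(i,\tau)$. Let $\cW$ be the module of forms in the row space of $A'$ which are integral on $\cM_\tau$. The coordinates $y_i(w'):=w'(\pi^{c_i}\omega_i)\bmod\pi$, $1\leq i\leq R$, separate the points of the $n$-dimensional space $\overline\cW:=\cW/\pi\cW$.

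Let $i_0:=\lfloor(\tau+K)/p\rfloor<N$. For $i_0<i\leq i_0+e$, the integers $pi-K-\tau$ lie in $[1,pe]$ and represent all classes modulo $e$, and $c_i=\lceil(pi-K-\tau)/e\rceil$. Call such an $i$ \emph{visible} if $pi-K-\tau\in[1,J]+e\Z$, and \emph{invisible} otherwise. Let $S$ consist of $1,\dots,i_0$ and of the $J$ visible indices.

By Proposition \ref{entries} i), $v(U_{ij})\geq c_i$ for $i\notin S$ and $j\leq J$. So for $w'\in\cW$, the restriction of $\pi w'U$ to $V_J$ only depends, modulo $\pi$, on the $y_i(w')$ with $i\in S$. By \eqref{equal}, the forms $w_j$ of Lemma \ref{many} have this shape. Therefore
\begin{equation}\label{rank}
(y_i)_{i\in S}\text{ has rank at least }J-N+2\text{ on }\overline\cW.
\end{equation}
In particular, \emph{fewer than $2N$ visible indices $i$ satisfy $y_i=0$ on $\overline\cW$.}

\emph{Step 4: $p\geq5$.} Apply Corollary \ref{low} to $A'$ and $J':=n+N-1$, which satisfies $i_0<J'\leq0.515e$. It shows that $y_i=0$ as soon as $c_i\geq c_{J'}+2$. If $p=5$, then $c_{J'}\leq3$, and at least $\lfloor J/5\rfloor\geq2N$ visible indices have $c_i=5$. This is a contradiction.

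If $p\geq7$, then $y_i=0$ for $J'+2e/p\leq i\leq e$. This gives $L\geq0.485e-2e/p$ consecutive indices; let $X$ of them be visible. Write $p\equiv\pm b~[e]$ with $2\leq b\leq e/2$, and put $k:=\lfloor J/b\rfloor\geq1$. A run of invisible indices has length at most $k+1$, and two such runs are separated by at least $k$ visible indices. Hence
$$L\leq X+(k+1)(X/k+1)\leq3X+J/b+1.$$
If $p\leq e/2$, then $b=p\geq7$ and $3X\geq0.12e-2$. If $p>e/2$, then $3X\geq0.23e-6$. In both cases $X\geq2N$, a contradiction.

\emph{Step 5: $p=3$.} The formation of $\cW$ commutes with extension of scalars, so we may work over the subfield where $A'$ is horizontal. At least $\lfloor J/3\rfloor\geq2N$ visible indices have $c_i=3$. So there are $w'\in\cW$ and $i$ with $c_i=3$ and $y_i(w')\neq0$; we take $i$ minimal for this $w'$. Let $J_1$ be the last index with $c_{J_1}=1$. For $N\leq j\leq J_1$, put $r:=i-j$ and $w'_j:=\pi(w'\Gamma'_r-\partial_rw')$.

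The classes $\Gamma'_r\omega_l$ and $\epsilon'_r\omega_l$ lie in $V_l+\pi V_R$, on which $w'$ has valuation $\geq-\max(c_l,2)$. Hence $w'_j\in\cW$, and $y_l(w'_j)=0$ for $l>J_1$. For $l\leq j$ we have $y_l(w'_j)\equiv\pi^3w'(\omega_{l+r})$, which is zero for $l<j$ and non zero for $l=j$. So $\overline\cW$ contains a subspace of codimension $<N$ of the space of vectors supported on $[1,J_1]$.

There are at least $e/6-1$ invisible indices in $[1,J_1]$. Thus the kernel of $(y_i)_{i\in S}$ on $\overline\cW$ has dimension $\geq e/6-N$. With \eqref{rank} we get $n>2e/3-2N>\lceil R/2\rceil$, a contradiction.
\end{proof}

\subsection{The minors}
Let $\mathbf X$ be the generic element of $\nn$: its non zero entries are new indeterminates, multiplied by $\pi$ in the first $j_0$ columns.

\begin{proposition}\label{replace}
Assume {\rm(H)}. Let $B$ be an $R\times n$ matrix over $\KK$, killed by the derivations $\partial_r$ attached to $A$, with $\det AB\neq0$. If the indeterminates of $\mathbf M_s$ are new, then
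$$v\big(\det A'\mathbf M_sB\big)\geq v\big(\det A(1+\mathbf X)B\big).$$
\end{proposition}

\begin{proof}
Adjoin the indeterminates of $\mathbf X$ to $\KK$, and let the $\partial_r$ kill them. Put
$$B_1:=(1+\mathbf X)B,\qquad\Pi':=B_1(AB_1)^{-1}A',\qquad\Pi:=\Pi'U.$$
For $X\in\nn$, let $\theta_X$ be the derivation which is trivial on the former field and satisfies $\theta_X\mathbf X=X(1+\mathbf X)$. Then
$$\partial_r\Pi=\Pi\Gamma_r(1-\Pi),\qquad\theta_X\Pi=(1-\Pi)X\Pi.$$
Choose a lattice $\Lambda=\pi^k\Lambda_0$ such that the largest weight $\tau$ of an element of $\Pi\Lambda$ lies in $[1,e]$. Choose $\xi\in\Lambda$ such that $u:=\Pi\xi$ has weight $\tau$. Differentiating this equality gives
$$\Pi\Gamma_ru=\Pi(\Gamma_r\xi+\partial_r\xi)-\partial_ru,\qquad\Pi Xu=Xu+\Pi\theta_X\xi-\theta_Xu.$$
The right hand sides lie in $\Lambda_\tau$. Proposition \ref{key} now gives $\Pi'\cM_\tau\subset\Lambda_\tau$.

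The matrix $\Delta:=\mathbf M_s-U$ satisfies $v(\Delta_{ij})\geq c(i,j)$, and $c(i,j)+\lceil(j-\tau)/e\rceil\geq c(i,\tau)$. So $\Delta\Lambda_\tau\subset\cM_\tau$, and $\Pi'\Delta$ preserves the lattice $\Lambda_\tau$. Hence $\det(1+\Pi'\Delta)$ is integral. Since
$$\det A'\mathbf M_sB_1=\det AB_1\cdot\det(1+\Pi'\Delta),$$
we get $v(\det A'\mathbf M_sB_1)\geq v(\det AB_1)$. Setting $\mathbf X=0$ on the left can only increase the valuation.
\end{proof}

\section{Newton polygons of the $L$-functions of twisted sums}

Put $\mathbf M:=\mathbf M_{m-1}\cdots\mathbf M_0$. We first show that $W$ is a lower bound over every extension of $\F_q$.

\begin{proposition}\label{lower}
If $M_s\in\cF_s$ for $0\leq s<ml$, the $q^l$-adic Newton polygon of $\det(1-TM_{ml-1}\cdots M_0)$ lies on or above $W$.
\end{proposition}

\begin{proof}
Let $z$ be a variable, to which we give an irrational valuation. Let $\mathbb M$ be the cyclic block matrix with $\mathbf M_s$ in position $(s+1,s)$, $s\in\Z/m\Z$. Then $\det(1-z\mathbb M)=\det(1-z^m\mathbf M)$. Put $Q:=(1-z\mathbb M)^{-1}$.

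Each indeterminate $Z$ occurs in $\mathbb M$ at one position $(i_Z,j_Z)$, with a coefficient $\pi^{c_Z}$. Consider the matrix $\Xi:=(z\pi^{c_Z}Q_{j_Z,i_{Z'}})_{Z,Z'}$. Translating each $Z$ by a new indeterminate $X_Z$ multiplies $\det(1-z\mathbb M)$ by $\det(1-\mathrm{diag}(X_Z)\,\Xi)$, and does not change its valuation. So all principal minors of $\Xi$ are integral.

It follows that the product of the entries of $\Xi$ along any cycle is integral. Otherwise, let $\mu<0$ be the least mean valuation of a cycle. After a diagonal conjugation over a valued extension, all entries have valuation $\geq\mu$. A shortest cycle made of entries of valuation $\mu$ has no chord of valuation $\mu$. If its length is $k$, the principal minor on its vertices has valuation $k\mu<0$, which is absurd.

Let $\mathbb M^{(l)}$ be the cyclic block matrix indexed by $\Z/ml\Z$ in which the $\mathbf M_s$ are repeated periodically. The entries of $Q$ have no pole on the circle of radius $|z|$, so they have Laurent expansions there. The block $(s',s)$ of $(1-z\mathbb M^{(l)})^{-1}$ is obtained from the corresponding block of $Q$ by keeping the powers $z^k$ with $k\equiv s'-s~[ml]$. This does not decrease valuations. So the analogue of $\Xi$ for $\mathbb M^{(l)}$, indexed by the positions in the $ml$ blocks, has integral cycle products, and hence integral principal minors. Since $v((M_s-\mathbf M_s)_{ij})\geq c_s(i,j)$, we obtain
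$$v\big(\det(1-z^{ml}M_{ml-1}\cdots M_0)\big)\geq v\big(\det(1-z^{ml}\mathbf M^l)\big).$$
This holds for every irrational value of $v(z)$, which proves the proposition.
\end{proof}

\begin{theorem}\label{main}
For every $P\in\overline\F_q[x]$ of degree $e$ we have $NP(P,g)\geq W$. For every admissible $n$ we have $GNP(g,e)(n)=W(n)$.
\end{theorem}

\begin{proof}
The first assertion follows from \eqref{trace} and Propositions \ref{entries} and \ref{lower}.

For the second, let $a_1,\dots,a_e$ be indeterminates, and let $Y$, $Y^*$ be matrices of indeterminates of sizes $n\times R$ and $R\times n$. Fix $l\geq1$. For $-1\leq s<ml$, let $\mathbf M^{[s]}$ be a copy of $\mathbf M_s$ with its own indeterminates. For $0\leq s\leq ml$ put
$$A_s:=Y\,U_{ml-1}(a^{p^{ml-1}})\cdots U_s(a^{p^s}),\qquad B_s:=\mathbf M^{[s-1]}\cdots\mathbf M^{[-1]}Y^*.$$
The square factors are invertible, so $\det A_sB_s\neq0$.

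The matrix $A_s$ is horizontal, for the pair $(s,a^{p^s})$, over the complete field generated by $a^{p^s}$ and $Y$. To see this, define $\partial_r$ as the partial derivative with respect to $a_r^{p^s}$ on the variables $a^{p^s}$, and set $\partial_rY:=\partial_r(a_r^{p^{ml}})\,Y\Gamma_r^{(ml)}$, where $\Gamma_r^{(ml)}$ is attached to $(ml,a^{p^{ml}})$. This derivation preserves the valuation ring, and the relations \eqref{GM} telescope to $\partial_rA_s=A_s\Gamma_r$. We let $\partial_r$ kill the indeterminates of $B_s$.

So (H) holds for $A=A_s$ and $A'=A_{s+1}$. By \eqref{absorb}, $(1+\mathbf X)\mathbf M^{[s-1]}$ is an integral specialization of $\mathbf M^{[s-1]}$. With Proposition \ref{replace} we get
$$v(\det A_sB_s)\leq v\big(\det A_s(1+\mathbf X)B_s\big)\leq v(\det A_{s+1}B_{s+1}).$$
Write $v_n(M)$ for the least valuation of an $n\times n$ minor of $M$. All our matrices are integral, so
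$$v_n\big(U_{ml-1}(a^{p^{ml-1}})\cdots U_0(a)\big)\leq v(\det A_0B_0)\leq v(\det YB_{ml})\leq v_n(\mathbf M^{l+1})\leq(l+1)m(p-1)W(n).$$
The last inequality holds because the norm of $\bigwedge^n\mathbf M^{l+1}$ is at least its spectral radius.

The transpose of the product on the left is the matrix of the $l$-th iterate of the $q$-Frobenius of an $F$-crystal, at the generic point of the space of polynomials. By \eqref{trace} and Grothendieck's theorem, the Newton polygon of this crystal is $GNP(g,e)$. By the Dieudonn\'e--Manin theorem (see \cite[\S1.4]{ka}), the left hand side divided by $lm(p-1)$ tends to $GNP(g,e)(n)$. Letting $l\to\infty$, we get $GNP(g,e)(n)\leq W(n)$.
\end{proof}

\section{Explicit Newton polygons}

\subsection{Monomial twists and polynomials $P(x^d)$}
Let $g=x^\kappa$. Here we may also allow $\kappa=0$, with $\alpha_1=K_s=0$ and $H:=\cE\,dx/D(x\cE)$. In this case there are no poles, and $U(D1)=pD'1$ in $H'$. So the determinant in \eqref{trace} is $(1-q^lT)L(P;T)$, where $L(P;T)$ is the untwisted $L$-function on the affine line. The rest of the proof is unchanged.

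For $s\in\Z/m\Z$ and $1\leq i,j\leq e$, give the arrow $j\to i$ at level $s$ the cost $0$ if $pi-j=K_s$, and $c_s(i,j)$ otherwise. Let $C_\kappa(n)$ be the least total cost of a cyclic sequence of bijections $I_s\to I_{s+1}$ between $n$-element subsets of $\{1,\dots,e\}$.

\begin{corollary}
Let $p$ be any prime not dividing $de$, and $0\leq\kappa<d$. The first $\lceil e/2\rceil$ slopes of $GNP(x^\kappa,e)$ are those of the lower convex hull of the points $\big(n,C_\kappa(n)/(m(p-1))\big)$, $0\leq n\leq e$. The others are obtained by $\lambda\mapsto1-\lambda$ from the first slopes for $-\kappa$ modulo $d$. The generic polygon of the polynomials $P(x^d)$ is the concatenation of these $d$ polygons.
\end{corollary}

\begin{proof}
Expand the coefficient of $T^n$ in $\det(1-T\mathbf M)$ as a sum over sequences of bijections. An arrow of cost $0$ divides $j-\kappa_{1,s}/d>0$ by $p$, so these arrows form no cycle. A sequence is therefore determined by its arrows of positive cost, and the terms of least valuation give distinct monomials in the $Z_{s,i,j}$. This computes $W$, and we apply Theorem \ref{main}. Finally $L(P(x^d);T)=L(P;T)\prod_{\kappa=1}^{d-1}L(P,x^\kappa;T)$ when $d\mid q-1$ \cite[Proposition 4.1]{bf}.
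\end{proof}

\subsection{Large characteristic}
We return to an arbitrary $g$, and assume $p\geq2de$. Put $\mu_s:=\sum_\nu\kappa_{\nu,s}/d$ and $h_s:=\lfloor\mu_s\rfloor$. The integer $pi-K_s=p(i-\mu_{s+1})+\mu_s$ is $<N$ for $i\leq h_{s+1}$, and $\geq2e+\mu_s$ for $i>h_{s+1}$. By Lemma \ref{onto}, the matrix $(\{G_s\}_{pi-j})_{i\leq h_{s+1},\,j<N}$ has rank $h_{s+1}$ modulo $p$.

\begin{definition}
Let $\lambda_{s,1}<\dots<\lambda_{s,h_{s+1}}$ be the pivot columns of this matrix modulo $p$, and set $\lambda_{s,i}:=pi-K_s$ for $i>h_{s+1}$. Put
$$Y_s(n):=\min_{\sigma\in S_n}\sum_{i=1}^n\Big\lceil\frac{\lambda_{s,i}-\sigma(i)}e\Big\rceil.$$
The \emph{Hasse polynomial} $\mathcal H_{s,n}\in\F_q[a_1,\dots,a_e]$ is the reduction modulo $p$ of the coefficient of $z^{Y_s(n)}$ in $\det\big(\{G_s\sum_{k<p}z^kP^k/k!\}_{pi-j}\big)_{1\leq i,j\leq n}$.
\end{definition}

For $g=x^\kappa$ there are no pivots, and we recover the integers of \cite[Definition 2.1]{bf}.

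\begin{proposition}\label{large}
If $\max_sh_s\leq n<e$, then $W(n)=\frac1{m(p-1)}\sum_sY_s(n)$. If moreover $n>\max_sh_s$, then $NP(P,g)(n)=W(n)$ if and only if $\prod_{s=0}^{m-1}\mathcal H_{s,n}(a_1^{p^s},\dots,a_e^{p^s})\neq0$, and in this case $NP(P,g)$ has a vertex at $n$.
\end{proposition}

\begin{proof}
Fix $s$, and write $h=h_{s+1}$, $\lambda_i=\lambda_{s,i}$. An element of $GL_h(\Z_q)$ puts the first $h$ rows of any $M\in\cF_s$ in echelon form modulo $\pi$. The entry $(i,j)$ then has valuation at least $\min(p,\lceil(\lambda_i-j)/e\rceil)$. We call this number its cost. It is at most $p-4$ for $i<e$.

The principal minor of $\mathbf M_s$ on $[1,n]$ has valuation $Y_s(n)$. Indeed, by subadditivity of the ceiling, some optimal $\sigma$ satisfies $\sigma(i)=\lambda_i$ whenever $\lambda_i\leq n$. The indeterminates remain independent after the row operations, and the monomial which $\sigma$ selects in the other rows has coefficient $\pi^{Y_s(n)}$ times a unit.

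Now take a term in the minor of $M$ with rows $I$ and columns $I'$. Replacing a column $j>n$ by a missing one in $[1,n]$ raises its cost by at most $\lceil(j-1)/e\rceil\leq2$. Then replace each row $i>n$ by a missing one in $[1,n]$. This lowers the cost by at least $4$ if $i>h+1$, and by at least $1=\lceil(i-1)/e\rceil$ if $i=h+1$. So the minor has valuation at least
$$Y_s(n)+\iota(I)-\iota(I'),\qquad\iota(I):=\sum_{i\in I,\,i>n}\lceil(i-1)/e\rceil,$$
with strict inequality if $n>h$ and $I\neq[1,n]$. The row operations do not affect these bounds.

Hence, after a diagonal conjugation independent of $s$, the matrices $\pi^{-Y_s(n)}\bigwedge^nM$ are integral. This gives the lower bound for $W(n)$. The upper bound follows by specializing to zero the rows $i>n$ of the $\mathbf M_s$.

If $n>\max h_s$, only the row $[1,n]$ of these integral matrices can be non zero modulo $\pi$. Their product has a unit eigenvalue, necessarily simple, exactly when every principal minor on $[1,n]$ has valuation $Y_s(n)$. For $M=U_s(a^{p^s})$, the congruence in Proposition \ref{entries} i) shows that the leading coefficient of this minor is $\mathcal H_{s,n}(a^{p^s})$.
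\end{proof}

When $p\equiv1~[d]$, all the $h_s$ equal $h:=\lfloor\deg g/d\rfloor$, and the first $h$ slopes are explicit too. Let $C:=(\{g^{(p-1)/d}\}_{pi-j})_{1\leq i,j\leq h}$. Decompose the semi-linear map $y\mapsto(Cy)^{(1/p)}$ of $\F_q^h$ into a bijective part of rank $f$ and nilpotent Jordan blocks of sizes $k_1,\dots,k_u$.

\begin{proposition}
If $p\equiv1~[d]$, $p\geq2de$ and $e\geq4N$, the first $h$ slopes of $GNP(g,e)$ are $0$ with multiplicity $f$, and $\frac1{k_i(p-1)}$ with multiplicity $k_i$ for $1\leq i\leq u$.
\end{proposition}

\begin{proof}
The integers $1\leq n\leq h$ are admissible, so we compute $W$. Lift an adapted basis and its Frobenius conjugates, and use them for the first $h$ coordinates. The entries of $\mathbf M_s$ with $j\leq h<i$ are divisible by $\pi^2$. After rescaling the last $R-h$ coordinates, $\mathbf M_s$ is congruent modulo $\pi$ to the direct sum of an invertible matrix, the Jordan blocks and a zero matrix.

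A diagonal conjugation by the powers $\pi^{j/k_i}$, $0\leq j<k_i$, makes the rows of the $i$-th block divisible by $\pi^{1/k_i}$. The first $f$ rows remain integral, and the last $R-h$ rows remain divisible by $\pi$. This gives the lower bound. It is attained by the specialization which closes each Jordan block into a cycle with one entry $\pi$, and sets the other entries outside the invertible part and the Jordan chains to zero.
\end{proof}

\subsection{The middle vertex}
We end by showing that the congruence condition in (c) cannot be dropped, however large $e$ and $p$ are.

\begin{proposition}\label{counter}
Let $d=2$, let $e\geq4$ be even, and let $p\geq4e$ with $p\equiv1~[2e]$. Let $g\in\F_p[x]$ be a monic cubic such that $y^2=g(x)$ is a supersingular elliptic curve. Then $GNP(g,e)(R/2)>W(R/2)$.
\end{proposition}

\begin{proof}
Let $\tilde g\in\F_p[x]$ be a monic cubic defining an ordinary curve, let $\F_q$ split $g\tilde g$, and put $n:=R/2=e/2+1$. For both cubics $h_s=1$, and $\lambda_i\equiv i~[e]$ for $i\geq2$. The pivot $\lambda_1$ is $1$ for $\tilde g$ and $2$ for $g$. For $\tilde g$, the identity is the only optimal permutation. Call its cost $Y$; the Hasse polynomials are then non zero monomials in $a_e$. For $g$, the row which takes the first column pays one more, and $Y_s(n)=Y+1$.

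Let $P$ have coefficients in $\F_{p^l}$ with $l$ odd, and write either $L$-function over this field as $\sum\ell_iT^i\in\Z[\zeta_p][T]$. The functional equation gives $\ell_n=\overline{\ell_n}\,\ell_R\,p^{-ln}$. Complex conjugation sends $\pi$ to $-\pi$ modulo $\pi^2$. So if $\ell_n\neq0$,
$$(-1)^{v(\ell_n)}\equiv\ell_R\,p^{-ln}~[\pi].$$

The right hand side is the same for $g$ and $\tilde g$. Indeed, by Tate's theorem \cite{ta}, the constant of the functional equation is a product of local constants. Twisting by $\Psi(P)$ multiplies those at the finite places by $p$-th roots of unity. At infinity, the characters attached to $g$ and $\tilde g$ coincide, since $g/\tilde g$ is a square there. Before twisting, both $L$-functions have leading coefficient $p^l$.

For $\tilde g$ we have $v(\ell_n)=lY$ by Proposition \ref{large}. If $NP(P,g)(n)=W(n)$, the same proposition gives $v(\ell_n)=l(Y+1)$ for $g$, which has the wrong parity. Hence $NP(P,g)(n)>W(n)$ for all polynomials defined over odd degree extensions of $\F_p$, and these are Zariski dense.
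\end{proof}

\end{document}
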